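# Few replies suffice: short proofs of the backdoor theorems for quantified Boolean formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eriksson, Lagerkvist, Ordyniak, Osipov, Panolan and Rychlicki classified the complexity of quantified Boolean formulas with small backdoors to 2-CNF, affine and Horn formulas. We give a short, self-contained proof of their classification. Both of their algorithms are replaced by one identity that exchanges an existential and a universal block. Each lower bound also comes from a single identity. The Horn bound improves from W[1]-hardness to NP-hardness at a constant parameter value. We also give a short proof of their theorem on guarded universal sets.

## 1. Introduction

A quantified Boolean formula (QBF) has the form $\Phi=\mathcal Q.\varphi$. Here $\mathcal Q$ is a quantifier prefix and $\varphi$ is a conjunction of constraints, given as clauses, linear equations over GF(2), or tables. A set $B$ of variables is a *backdoor* to a class $\mathcal C$ if $\varphi[\tau]\in\mathcal C$ for every assignment $\tau$ of $B$.

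The classes of interest are 2-CNF, AFF (systems of linear equations), HORN, and 3-HORN (Horn clauses with at most three literals). As in [1], we study the problem in which $B$ is given. Finding $B$ is the same task as for unquantified formulas.

**Main Theorem** ([1, Theorems 1.1, 1.2 and 4.5]).

- **(a)** For 2-CNF and for AFF, QBF is fixed-parameter tractable, parameterized by backdoor size plus the number of quantifier alternations.
- **(b)** For 3-HORN, QBF is W[1]-hard with the same parameter.
- **(c)** For each of 2-CNF, HORN and AFF, QBF is PSPACE-hard on formulas with a backdoor of size 2.

### Previous work

Samer and Szeider [6] handled backdoors that are closed under variable dependencies. The papers [2] and [3] treat the more restrictive settings of few existential variables and of clause-covering backdoors. To my knowledge, [1] contains the only previous proof of the Main Theorem.

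That proof of (a) has sixteen lemmas and two different elimination procedures. For 2-CNF it introduces selector variables, maintains three invariants through two transformations, modifies strategy trees, and finally calls an algorithm from [2]. Part (b) is a reduction from Multicolored Independent Set. Part (c) uses a splitting lemma and a "squishing" lemma.

### What is new

**One algorithm for (a).** Let $F$ be a disjunction of $k$ 2-CNFs, or of $k$ affine formulas, on tuples of variables $z,x,y$. We prove that

$$
\exists x\,\forall y\;F(z,x,y)\;\equiv\;\forall y^1\cdots y^r\,\exists x\;\bigwedge_{s=1}^r F(z,x,y^s), \tag{1}
$$

where $y^1,\dots,y^r$ are fresh copies of $y$ and $r$ depends only on $k$. The algorithm applies (1), distributes, and projects away $x$. The proof of (1) fixes $z$ and need not compute anything, so it needs no normal forms, selector variables or strategies.

**A stronger form of (b).** The problem is NP-hard with backdoor size 2 and two alternations. So it is not in XP unless P = NP, which answers a question in [1, Section 8].

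**A shorter reduction for (c).** We keep the squishing idea of [1] but reduce it to one identity, with no splitting lemma. We also show that size 2 is optimal for AFF unless P = PSPACE, which answers the affine case of another question there.

Section 5, which is independent of the rest, reproves the remaining principal tool of [1], the elimination of guarded universal sets.

All these statements are proved in full, but we do not match the explicit parameter bounds in the body of [1]. In (a) both algorithms have a tower of exponentials, and ours spends two exponentials per existential block instead of one. Our bound in Section 5 is also larger. We do not treat the ETH lower bound or the detection of enhanced backdoors.

## 2. Backdoors and disjunctions

A clause is a set of literals with no complementary pair, and the empty clause is false. A table that is expressible in 2-CNF or AFF can be rewritten in that form in polynomial time, and we do so tacitly.

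We use two translations from [1]. First,

$$
\varphi\;\equiv\;\bigvee_{\tau}\bigl(\varphi[\tau]\wedge (B=\tau)\bigr). \tag{2}
$$

Since $B=\tau$ is a conjunction of unit clauses, a backdoor $B$ gives a disjunction of $2^{|B|}$ formulas of the base class.

Conversely, take four formulas $\varphi_a$ of the base class, indexed by $a\in\{0,1\}^2$, and a pair $b$ of fresh variables. Then

$$
\bigvee_a\varphi_a\;\equiv\;\exists b\;\bigwedge_a\bigwedge_{C\in\varphi_a}\bigl(C\vee (b\ne a)\bigr). \tag{3}
$$

On the right, $b$ is a backdoor of size 2. If $C$ is a clause, so is $C\vee(b\neq a)$.

## 3. The algorithm

Call a set $R$ of assignments to $y$ a *reply set* for $F(x,y)$ if for every $x$ there is a $y\in R$ that makes $F(x,y)$ false. Counterexample-guided QBF solvers collect such sets [4]. In our setting a bounded one always suffices.

**Lemma 1 (few replies).** Let $F(x,y)=\varphi_1\vee\dots\vee\varphi_k$, where the $\varphi_i$ are all affine or all 2-CNFs. If $\forall x\,\exists y\,\neg F$, then $F$ has a reply set of size at most $r(k)=(k+2)^{2k^2}$.

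### 3.1 The affine case

We use the rank argument of Lovász, Nešetřil and Pultr [5].

Write $\varphi_i$ as a vector equation $A_iy=b_i(x)$. Read its two sides as integers $p_i(y)$ and $c_i(x)$ written in binary. Then $F(x,y)$ holds exactly when

$$
\prod_{i=1}^k\bigl(p_i(y)-c_i(x)\bigr)=0 .
$$

For fixed $x$, this product is a linear function of the vector

$$
v(y)=\Bigl(\prod_{i\in S}p_i(y)\Bigr)_{S\subseteq[k]}\in\mathbb Q^{2^k}.
$$

Choose a set $R$ of at most $2^k$ assignments whose vectors span all the $v(y)$. If the product vanished on $R$ for some $x$, it would vanish for every $y$, contrary to the hypothesis. So $R$ is a reply set. ∎

### 3.2 The 2-CNF case

Call a 2-CNF *heavy* if it contains the empty clause or $2k$ pairwise disjoint clauses, and *light* otherwise. We need two elementary facts. A form of the first appears in [1], as does the use of unit clauses to measure progress. The second is folklore.

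**Fact 2.** Deleting a heavy disjunct from a disjunction of at most $k$ 2-CNFs does not change whether it is a tautology.

*Proof.* Suppose an assignment falsifies the other disjuncts. Keep only its values on one falsified clause from each of them. This partial assignment makes fewer than $2k$ literals true, so some clause of the heavy disjunct has no true literal. Extend the partial assignment to falsify that clause too. The converse is trivial. ∎

**Fact 3.** A minimally unsatisfiable 2-CNF has at most two unit clauses.

*Proof.* Suppose it has three. For each of them, take an assignment satisfying all the other clauses. Every clause then has a literal that is true in at least two of these three assignments. So their coordinatewise majority satisfies the formula, a contradiction. ∎

*Proof of Lemma 1 for 2-CNF.* Split every clause as $C=C^x\vee C^y$ according to its variables. Let $\gamma_i$ consist of the clauses of $\varphi_i$ that have no $x$-variable. If some $y$ falsifies every $\gamma_i$, then $\{y\}$ is a reply set.

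Otherwise, let $L$ be the set of indices $i$ for which $\gamma_i$ is light. By Fact 2, $\bigvee_{i\in L}\gamma_i$ is a tautology. Consider the 2-CNF

$$
\psi=\{\,C^x : i\in L,\ C\in\varphi_i,\ C^y\notin\gamma_i\,\}.
$$

If some $x$ satisfied $\psi$, then $\gamma_i(y)$ would imply $\varphi_i(x,y)$ for each $i\in L$, and $F(x,y)$ would hold for all $y$. Hence $\psi$ is unsatisfiable.

Take a minimally unsatisfiable $\psi'\subseteq\psi$. For each clause $C^x$ of $\psi'$, record one pair $(i,C^y)$ from which it arose. The clause $C^x$ is nonempty, since otherwise $C^y=C\in\gamma_i$. So either $C^y$ is empty, or both $C^x$ and $C^y$ are unit clauses. There are at most $k$ distinct pairs of the first kind and, by Fact 3, at most two of the second.

For each recorded pair $(i,D)$, obtain $F_{i,D}$ from $F$ by adding the clause $D$ to $\varphi_i$. This formula implies $F$, so it also satisfies the hypothesis of the lemma.

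Every $x$ falsifies some $C^x\in\psi'$. Let $(i,D)$ be the pair recorded for it. Under this $x$ the clause $C\in\varphi_i$ reduces to $D$, so $F(x,\cdot)$ and $F_{i,D}(x,\cdot)$ are the same function. Therefore the union of reply sets for the formulas $F_{i,D}$ is a reply set for $F$.

Now recurse. Each step adds a new empty or unit clause to a light $\gamma_i$, and $\gamma_i$ is heavy after at most $2k$ such additions. The recursion tree thus has depth at most $2k^2$ and branching at most $k+2$. Each leaf contributes one reply. ∎

### 3.3 Proof of (a)

**Identity (1) holds with $r=r(k)$.** Fix $z$. The left side clearly implies the right side. If the left side is false, apply Lemma 1 to $F(z,\cdot,\cdot)$ and list the replies as $y^1,\dots,y^r$, repeating some if necessary. These values falsify the right side.

**Removing the existential blocks.** By (2), we may assume that the matrix is $F=\varphi_1\vee\dots\vee\varphi_k$ with $k=2^{|B|}$. Let $x$ be the innermost existential block. Let $y$ be the universal block after it, possibly empty, and let $z$ be all earlier variables. By (1) and distributivity,

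$$
\exists x\,\forall y\;F\;\equiv\;\forall y^1\cdots y^r\;\bigvee_{c:[r]\to[k]}\;\exists x\,\bigwedge_{s=1}^r\varphi_{c(s)}(z,x,y^s).
$$

Each conjunction on the right lies in the base class. We eliminate its quantifier $\exists x$ in polynomial time without leaving the class. For AFF, use Gaussian elimination. For 2-CNF, take each variable of $x$ in turn, add all resolvents on it, and delete the clauses containing it.

This round removes one existential block. It turns $k$ disjuncts on $n$ variables into $k^{r(k)}$ disjuncts on at most $r(k)\,n$ variables. After discarding repeated clauses or dependent equations, each disjunct has size at most quadratic in the number of variables.

If there are $q$ alternations, at most $q+1$ rounds leave a purely universal formula. Its number of disjuncts, again called $k$, is bounded by a computable function of $|B|+q$. It remains to test whether its matrix is a tautology.

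**The test for AFF.** Count the satisfying assignments by inclusion–exclusion. Each of the $2^k-1$ terms is the number of solutions of a linear system, which Gaussian elimination provides.

**The test for 2-CNF.** In each disjunct, greedily choose a maximal family of pairwise disjoint clauses. By Fact 2, we may delete the disjunct if this family has at least $2k$ members or if the disjunct contains the empty clause. The remaining families involve at most $4k^2$ variables, and by maximality these variables meet every remaining clause. Try all their assignments. Each assignment leaves clauses with at most one literal, so the affine test applies.

The total time is $f(|B|+q)\cdot|\Phi|^{O(1)}$ for a computable $f$. ∎

## 4. The lower bounds

### 4.1 Proof of (b)

Given a 3-CNF $\psi(x)=\bigwedge_{j=1}^m(\ell_{j1}\vee\ell_{j2}\vee\ell_{j3})$, define four Horn formulas:

$$
\varphi_0=\bigwedge_{j=1}^m y_j,\qquad
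\varphi_i=\bigwedge_{j=1}^m\Bigl(\ell_{ji}\vee\bigvee_{h\ne j}\neg y_h\Bigr)\quad(i=1,2,3).
$$

If $y$ has no zero, then $\varphi_0$ holds. If $y$ has at least two zeros, then $\varphi_1$ holds. If $y_j$ is the only zero, the disjunction of the four formulas reduces to the $j$-th clause of $\psi$. Hence

$$
\psi(x)\;\equiv\;\forall y\;(\varphi_0\vee\varphi_1\vee\varphi_2\vee\varphi_3).
$$

A Horn clause with more than three literals has the form $\neg u\vee\neg v\vee C$. Replace it by $(\neg u\vee\neg v\vee e)\wedge(\neg e\vee C)$, where $e$ is a fresh innermost existential variable. Repeat until all four formulas are in 3-HORN.

Now quantify $x$ existentially and apply (3). This is a polynomial reduction from 3-SAT to formulas with prefix $\exists\forall\exists$ and a backdoor of size 2 to 3-HORN. The parameter is constant, so composing with a polynomial reduction from Clique to 3-SAT gives W[1]-hardness. ∎

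### 4.2 Proof of (c)

An *equality formula* is a conjunction of equalities between variables. Every equality formula is satisfied by the all-zero assignment. This lets us replace $\binom k2$ disjuncts by $k$.

**Lemma 4.** Let $\varphi_{ij}(x)$, for $1\le i<j\le k$, be equality formulas. Take fresh copies $x^1,\dots,x^k$ of the tuple $x$, and put

$$
G_i=(x^i=x)\wedge\bigwedge_{j>i}\varphi_{ij}(x^j).
$$

Then, with fresh variables $z_1,\dots,z_k,w$,

$$
\bigvee_{i<j}\varphi_{ij}(x)\;\equiv\;\exists x^1\cdots x^k\;\exists z_1\cdots z_k\;\forall w\;\bigvee_{i=1}^k\bigl(G_i\wedge (z_i=w)\bigr).
$$

*Proof.* The subformula beginning with $\exists z_1$ says exactly that at least two of the $G_i$ hold, one for each value of $w$. If $G_i$ and $G_j$ hold with $i<j$, then $\varphi_{ij}(x^j)$ holds and $x^j=x$. Conversely, if $\varphi_{ij}(x)$ holds, set $x^i=x^j=x$ and set all other copies to zero. Then $G_i$ and $G_j$ hold. ∎

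Evaluating a QBF whose matrix is a DNF is PSPACE-complete, since it is the complement of the CNF case [7]. Take such a formula with $m\ge2$ terms. Introduce two free variables $t$ and $f$. Replace each literal $v$ by $v=t$ and each literal $\neg v$ by $v=f$. The terms are now equality formulas.

Let $k_0=4$ and $k_{s+1}=\binom{k_s}{2}$, which gives $4,6,15,105,\dots$. Let $p$ be least with $k_p\ge m$, so that $k_p\le m^2$. Repeat disjuncts until there are exactly $k_p$. Apply Lemma 4 with $k=k_{p-1},\dots,k_0$ in turn, each time appending the new quantifiers to the prefix. Finally substitute $t=1$ and $f=0$.

The result has the original truth value and four disjuncts, each made of equalities and unit clauses. An equality is both a linear equation and a pair of binary Horn clauses. So (3) gives a backdoor of size 2 to any of the three classes.

It remains to bound the size. A step with $k\ge 4$ turns $n$ variables into $(k+1)(n+1)\le k^2n$ variables. Since $k\le((k-1)/2)^4$ for $k\ge4$, we have $k_s\le(k_{s+1}/k_s)^4$. The total growth factor therefore telescopes:

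$$
\prod_{s<p}k_s^2\le k_p^8\le m^{16}.
$$

An equality formula has at most quadratically many distinct atoms, so the reduction is polynomial. This completes the proof of the Main Theorem. ∎

**Remark (three affine disjuncts are easy).** Eliminate the variables one at a time, innermost first. An existential variable is projected out of each disjunct. For a universal variable $w$, keep the disjuncts that do not contain $w$. Write each of the others as $\alpha_i\wedge(w=\lambda_i)$, where the system $\alpha_i$ and the affine form $\lambda_i$ do not contain $w$. Then

$$
\forall w\bigvee_{i=1}^h\bigl(\alpha_i\wedge(w=\lambda_i)\bigr)\;\equiv\;\bigvee_{i<j}\bigl(\alpha_i\wedge\alpha_j\wedge(\lambda_i\oplus\lambda_j=1)\bigr).
$$

As $\binom h2\le h$ for $h\le3$, the number of disjuncts never grows, and Gaussian elimination keeps each one of polynomial size. By (2), QBF with a backdoor of size 1 to AFF is therefore in P.

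## 5. Guarded universal sets

For a set $Y$ of variables, let $\delta(Y)$ be the set of variables outside $Y$ that share a constraint with a variable of $Y$.

**Theorem 5** ([1, Theorem 1.3]). Let $Y$ be a set of universal variables of $\Phi=\mathcal Q.\varphi$, and suppose each constraint contains at most $d$ variables of $Y$. There is a fixed-parameter algorithm, with parameter $|\delta(Y)|+d$, that finds a set $W\subseteq Y$ and an assignment $\beta$ of $Y\setminus W$ such that:

- $|W|$ is bounded by a computable function of the parameter;
- $\Phi$ and $\Phi[\beta]$ have the same truth value.

As in [1], we either falsify a formula or reduce its width using a small hitting set. A double induction replaces the matching argument, the auxiliary quantifiers and the termination analysis used there.

Call a partial assignment $\beta$ *safe* for a formula $G$ if $G[\beta]$ implies $G$. Safety is preserved under conjunctions and disjunctions of formulas.

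A *plan* for a list of formulas on $Y$ consists of sets $W\subseteq S\subseteq Y$ and an assignment of $S\setminus W$. We require every extension of this assignment to $Y\setminus W$ to be safe for every formula in the list. The *size* of the plan is $|S|$.

**Lemma 6.** There is a computable function $s$ such that every list of at most $k$ CNFs of width at most $d$ has a plan of size at most $s(k,d)$. Such a plan can be found in fixed-parameter time with parameter $k+d$.

*Proof.* Induct on $d\ge1$ and, for fixed $d$, on $k$. The empty list has the empty plan. Otherwise, for each formula $G_i$ in the list, find a plan for the list without $G_i$. Call its sets $W_i\subseteq S_i$, so that $|S_i|\le\sigma:=s(k-1,d)$.

Suppose some $G_i$ has a clause with no variable in $S_i$. Extend the $i$-th plan by the assignment falsifying that clause. This makes $G_i$ false, which is safe. We get a plan of size at most $\sigma+d$.

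Otherwise $S_i$ meets every clause of $G_i$, for every $i$. If $d=1$, then $\bigcup_iS_i$ contains every variable that occurs in the list. Take $W=S=\bigcup_iS_i$, which has size at most $k\sigma$.

If $d>1$, let $\ell$ range over the literals on $S_i$. Then

$$
G_i\equiv\bigwedge_\ell(\ell\vee G_{i,\ell}),\qquad\text{where } G_{i,\ell}=\{\,C\setminus\{\ell\}:\ell\in C\in G_i\,\}.
$$

The formulas $\ell$ and $G_{i,\ell}$, over all $i$, form a list of at most $4k\sigma$ CNFs of width at most $d-1$. By induction this list has a plan of size at most $s(4k\sigma,d-1)$. It is also a plan for the original list.

Define $s(k,d)$ as the largest of the bounds that apply. The number of recursive calls is bounded by a computable function of $k$ and $d$, and no formula is larger than the input. ∎

*Proof of Theorem 5.* For each assignment $\tau$ of $\delta(Y)$, substitute $\tau$ into the constraints that meet $Y$. Write their conjunction as a CNF $G_\tau$ on $Y$ of width at most $d$, using at most $2^d$ clauses per constraint. Apply Lemma 6 to these $2^{|\delta(Y)|}$ formulas. Extend the plan's assignment arbitrarily to an assignment $\beta$ of $Y\setminus W$.

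Since $\beta$ is safe for every $G_\tau$, the formula $\varphi[\beta]$ implies $\varphi$. Quantifiers preserve implication, so $\Phi[\beta]$ implies $\Phi$. Conversely, $\Phi$ implies $\Phi[\beta]$ because $\beta$ fixes only universal variables. ∎

The evaluation of enhanced backdoors [1, Theorem 1.5] follows as it does there. If $B\cup Y$ is a backdoor of $\Phi$, with $Y$ universal and $\delta(Y)\subseteq B$, then $B\cup W$ is a backdoor of $\Phi[\beta]$ of bounded size.
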